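\documentclass[oneside,reqno,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Emb}{\mathsf{Emb}}
\newcommand{\Imm}{\mathsf{Imm}}
\newcommand{\EmbIM}{\mathsf{Emb}_\partial(I,M)}
\newcommand{\EmbIS}{\mathsf{Emb}_\partial(I,S^1\times B^3)}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\wt}{\widetilde}
\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\im}{im}

\title{Higher Homotopy Groups of Spaces of Arcs\\ and Orbit Configuration Spaces}
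\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the space $\EmbIM$ of arcs with fixed ends in a compact manifold $M$ of dimension $d\ge4$. For every 4-manifold, every base arc homotopic into the boundary and every $k\ge2$, we show that $\pi_k\EmbIM$ has infinite rank if $\pi_1M$ is infinite and is finitely generated otherwise. For $M=N\times B^2$, with $N$ an orientable aspherical manifold with boundary, we show that the Bousfield--Kan spectral sequence collapses rationally at $E_2$. This expresses all higher rational homotopy groups as the cohomology of an explicit complex of Lie words, and it applies to $S^1\times B^{d-1}$. In particular we describe $\pi_3\EmbIS\otimes\Q$. It is infinite dimensional, which corrects the value $\Q$ stated by Sridhar-Shapiro.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $M$ is a compact connected smooth manifold of dimension $d\ge4$ with nonempty boundary. We write $\Gamma=\pi_1M$, with identity element $e$, and we put $I=[0,1]$ and $\pi_k^\Q=\pi_k\otimes\Q$.

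\begin{defn}
Fix a neatly embedded arc $\gamma\colon I\to M$. Then $\EmbIM$ is the space of smooth neat embeddings $I\to M$ that agree with $\gamma$ near $0$ and $1$. Its base point is $\gamma$.
\end{defn}

\begin{defn}
The arc $\gamma$ is \emph{inessential} if it is homotopic into $\partial M$ relative to its endpoints.
\end{defn}

For example, every arc in $S^1\times B^{d-1}$ is inessential.

The first homotopy group that distinguishes embeddings from immersions is $\pi_{d-3}$, and it is described by the Dax invariant \cite{Kdax}. In \cite{BG}, Budney and Gabai show that $\pi_{2d-6}$ has infinite rank for $M=S^1\times B^{d-1}$. Lin, Xie and Zhang \cite{LXZ} extend this result on $\pi_2$ to a class of 4-manifolds with 1-handles. For any $M$, Kosanovi\'c \cite{Kgrasp} constructs \emph{grasper} families in every degree $n(d-3)$, which realize the lowest line of the embedding calculus spectral sequence. Whether they are nonzero depends on the differentials of that spectral sequence. See \cite{Ksurvey} for a recent survey.

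In \cite[Theorems 1.0.4 and 1.0.5]{SS}, Sridhar-Shapiro states that $\pi_3^\Q\EmbIS\cong\Q$, and that a quotient $\pi_7^\Q C_4\lr{S^1\times B^3}/R$ of a homotopy group of a configuration space is also $\Q$. Both groups are in fact infinite dimensional. We explain the discrepancy in Remark~\ref{rem:error}. Our aim is to treat all degrees $k\ge2$ at once, and manifolds other than $S^1\times B^3$.

In Section~\ref{sec:families} we construct a version of the grasper families and detect them by lifting to the universal cover. This gives an integral result with no hypothesis on the higher homotopy groups of $M$.

\begin{thm}\label{thm:summand}
Suppose that $\Gamma$ is infinite and $\gamma$ is inessential. Let $k\ge2$, and let $n_1,\dots,n_t$ be positive integers, with repetitions allowed. Then
\[
\bigoplus_{j=1}^t\pi_{k+1}\big(S^{\,n_j(d-3)+1}\big)
\]
is a direct summand of $\pi_k\EmbIM$.
\end{thm}

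\begin{cor}\label{cor:dichotomy}
Suppose that $\gamma$ is inessential and $k\ge2$.
\begin{enumerate}
\item If $\Gamma$ is finite, then $\pi_k\EmbIM$ is finitely generated.
\item If $\Gamma$ is infinite, then $\pi_k\EmbIM$ has infinite rank whenever $d-3$ divides $k$. For a 4-manifold this is every $k\ge2$.
\item If $\Gamma$ is infinite, then $\pi_k\EmbIM$ is not finitely generated for all sufficiently large $k$.
\end{enumerate}
\end{cor}

To compute the groups we use the Bousfield--Kan spectral sequence of Sinha's model \cite{Sinha}. For $M=B^d$ it collapses rationally, by work of Arone, Lambrechts, Turchin and Voli\'c \cite{ALTV} based on the formality of the little discs operad. We know of no earlier collapse theorem for a manifold with infinite fundamental group. In Section~\ref{sec:cosimplicial} we define cochain complexes $L_\ell$, for $\ell\ge1$, that depend only on $\Gamma$ and the parity of $d$. The term $L^p_\ell$ is spanned by Lie brackets of length $\ell$ in letters $w_{ip}^g$, with $i<p$ and $g\in\Gamma$. It vanishes unless $2\le p\le\ell+1$. In Section~\ref{sec:collapse} we prove the following.

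\begin{thm}\label{thm:collapse}
Let $M$ be orientable and aspherical, let $\gamma$ be any neat arc, and let $k\ge2$. Assume one of the following:
\begin{enumerate}
\item[(i)] $M=N\times B^2$ for a compact manifold $N$ with $\partial N\ne\emptyset$;
\item[(ii)] $k<d(d-3)$.
\end{enumerate}
Then the rational spectral sequence has $E_2=E_\infty$ in total degree $k$, and
\[
\pi_k^\Q\EmbIM\;\cong\bigoplus_{\ell(d-2)+1-p=k}H^p(L_\ell).
\]
\end{thm}

Case (i) covers all degrees $k\ge2$ for $S^1\times B^{d-1}$ and for boundary connected sums of copies of it. Case (ii) is a degree count, and it covers $\pi_2$ and $\pi_3$ for every orientable aspherical 4-manifold with boundary. The proof of (i) uses logarithmic forms on the factor $B^2$ in place of operad formality. Splitting off a complex line in this way is an idea from the Kontsevich integral \cite{Kon}. Boavida de Brito and Horel \cite{BH} used such a splitting to put weights on the tower for $B^d$.

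In Section~\ref{sec:pi3} we return to the setting of \cite{SS}. Here $T_3$ is the third Taylor approximation, and $R$ is the span of the images of the five face maps from $\pi_7^\Q C_3\lr{S^1\times B^3}$.

\begin{thm}\label{thm:pi3}
There is an exact sequence
\[
0\to\pi_7^\Q C_4\lr{S^1\times B^3}/R\to\pi_3^\Q\EmbIS\to\pi_3^\Q T_3\EmbIS\to0 .
\]
Both outer terms are infinite dimensional. The right-hand term has the explicit basis \eqref{eq:z}, indexed by the pairs of integers $(a,b)$ with $b<a<2b$.
\end{thm}

\section{Background}

We write $\wt M$ for the universal cover of $M$, and we fix a lift $\wt\gamma$ of $\gamma$. The space $C_p(M)$ consists of ordered configurations of $p$ points in the interior of $M$. In $C'_p(M)$ each point also carries a unit tangent vector. Sinha's compactifications $C_p\lr M$ and $C'_p\lr M$ are homotopy equivalent to these.

\subsection{Whitehead products}

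Let $x_1,\dots,x_n$ be the inclusions of the summands of $\bigvee_nS^{d-2}$. An iterated Whitehead product $P$ of $\ell(P)$ of these is a map from $S^{\ell(P)(d-3)+1}$. Hilton's theorem \cite{Hilton} provides a set of \emph{basic} products for which
\[
\bigoplus_P\pi_j\big(S^{\ell(P)(d-3)+1}\big)\longrightarrow\pi_j\Big(\bigvee_nS^{d-2}\Big),\qquad(\alpha_P)\mapsto\sum_PP\circ\alpha_P,
\]
is an isomorphism. There are $(n-1)!$ basic products that contain each $x_i$ exactly once. We fix one and call it $P_n$.

For a simply connected space $X$, the Samelson product makes $\pi_*^\Q\Omega X$ a graded Lie algebra. It is free on the summands if $X$ is a wedge of spheres. By Milnor and Moore \cite{MM}, the Hurewicz map identifies $H_*(\Omega X;\Q)$ with its enveloping algebra.

\subsection{Embedding calculus}\label{sec:calculus}

Fix $m\ge2$ and open intervals $I_0<\dots<I_m$ whose closures are disjoint and lie in $(0,1)$. For a nonempty set $S\subset\{0,\dots,m\}$ put $J_S=I\setminus\bigcup_{i\in S}I_i$. It has two \emph{end} components and $p=|S|-1$ \emph{inner} components. We number the inner components in order and mark a point $t_i$ in each.

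\begin{defn}
$\Emb(S)$ and $\Imm(S)$ are the spaces of embeddings and immersions $J_S\to M$ that equal $\gamma$ on the end components and send the inner components to the interior. $Y(S)$ is the homotopy fibre of $\Emb(S)\to\Imm(S)$ over $\gamma|_{J_S}$.
\end{defn}

Under restriction these are diagrams of based spaces. Shrinking the inner components to the marked points shows that evaluation gives weak equivalences
\begin{equation}\label{eq:jets}
\Emb(S)\simeq C'_p(M),\qquad\Imm(S)\simeq(STM)^p,
\end{equation}
where $STM$ is the unit tangent bundle. The Taylor approximation $T_m\EmbIM$ is the homotopy limit of $\Emb(S)$. By Goodwillie, Klein and Weiss \cite{GW,GK}, the map $\EmbIM\to T_m\EmbIM$ is at least $(m-1)(d-3)$-connected. To study $\pi_k$ we may therefore take $m=k+2$.

A diagram $D$ of based spaces on this finite poset has a convergent Bousfield--Kan spectral sequence \cite[Ch.~XI]{BK} for the homotopy groups of its homotopy limit, with
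\[
E_2^{-p,q}(D)=\lim\nolimits^p\pi_qD,\qquad d_r\colon E_r^{-p,q}\to E_r^{-p-r,\,q+r-1}.
\]
We only consider differentials that leave total degree $q-p\ge2$. These are homomorphisms of abelian groups, so we may tensor with $\Q$.

We use two results of Sinha \cite[Sections 5 and 6]{Sinha}. First, $\Emb(S)$ is equivalent to the pullback of the cosimplicial space $C'_\bullet\lr M$ along $S\mapsto[\,|S|-1\,]$. Its cofaces double a point along its vector, and its codegeneracies forget a point. Second, this functor to $\Delta_{\le m}$ is left cofinal. So for the pullback of a cosimplicial abelian group, $\lim^p$ is the cohomology of the normalized complex truncated to degrees $\le m$. In particular our spectral sequence is the truncation of the one used in \cite{SS}.

\subsection{Orbit configuration spaces}

For the rest of this section $M$ is oriented and aspherical. The universal cover of $C_p(M)$ is
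\[
\wt C_p=\{(x_1,\dots,x_p)\in(\operatorname{int}\wt M)^p\mid x_i\notin\Gamma x_j\text{ for }i\ne j\}.
\]
Let $w_{ij}^g\in\pi_{d-1}\wt C_p=\pi_{d-2}\Omega\wt C_p$ be the class in which $x_i$ runs over a small oriented sphere centred at $gx_j$.

\begin{defn}
$\ft_p$ is the graded Lie algebra over $\Q$ with generators $w_{ij}^g$ of degree $d-2$, for $1\le i\ne j\le p$ and $g\in\Gamma$, and relations
\begin{equation}\label{eq:rel}
w_{ij}^g=(-1)^dw_{ji}^{g^{-1}},\qquad[w_{ij}^g,w_{kl}^h]=0,\qquad[w_{ij}^g,\,w_{ik}^{gh}+w_{jk}^h]=0,
\end{equation}
where $i,j,k,l$ are distinct. The subalgebra generated by the $w_{ip}^g$ is called $\ff_p$.
\end{defn}

The next lemma is known in many cases \cite{CKX,BG}. We include the proof.

\begin{lem}\label{lem:lie}
We have $\ft_p\cong\pi_*^\Q\Omega\wt C_p$. The subalgebra $\ff_p$ is free on the $w_{ip}^g$, and it is the kernel of the map $\ft_p\to\ft_{p-1}$ that forgets the last point.
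\end{lem}

\begin{proof}
Let $D\subset\wt M$ be a ball that embeds in $M$, and let $\mathbf g\in\Gamma^p$. The map $C_p(D)\to\wt C_p$ given by $(y_i)\mapsto(g_i^{-1}y_i)$ sends $w_{ij}$ to $w_{ij}^{g_i^{-1}g_j}$. So \eqref{eq:rel} follows from the infinitesimal braid relations in $C_p(D)$, and we get a map $\ft_p\to\pi_*^\Q\Omega\wt C_p$.

The bundle $\wt C_p\to\wt C_{p-1}$ is onto on homotopy groups, because a point can be added near $\partial M$. Its fibre is the complement of $p-1$ orbits in a contractible manifold. This is a wedge of $(d-1)$-spheres, represented up to sign by the $w_{ip}^g$. Hence $\ff_p$ is free and maps isomorphically to the Lie algebra of the fibre.

For $i,j<p$, the bracket $[w_{ij}^g,w_{kp}^h]$ vanishes unless $k\in\{i,j\}$. For $k=i$ it lies in $\ff_p$, since $[w_{ip}^h,w_{ij}^g+w_{pj}^{h^{-1}g}]=0$. The case $k=j$ is symmetric. So $\ff_p$ is an ideal with quotient $\ft_{p-1}$, and the lemma follows by induction.
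\end{proof}

For $i<j$, the coefficient of $w_{ij}^g$ in a class in $\pi_{d-1}\wt C_p$ is its degree under
\[
\lk_{ij}^g\colon\wt C_p\to C_2(\wt M)\simeq S^{d-1},\qquad x\mapsto(x_i,gx_j).
\]

\subsection{The cosimplicial model}\label{sec:cosimplicial}

For $0\le a\le p+1$ define $\partial^a\colon\ft_p\to\ft_{p+1}$ by $\partial^aw_{ij}^g=\sum w_{i'j'}^g$. Here $i'=i$ if $i<a$, and $i'=i+1$ if $i>a$, while $i'$ takes both values if $i=a$. The same rule gives $j'$. For $1\le a\le p$, let $s_a\colon\ft_p\to\ft_{p-1}$ kill the generators with an index $a$ and renumber the rest. These maps respect \eqref{eq:rel} and make $\ft_\bullet$ a cosimplicial Lie algebra.

\begin{defn}
$\bar L_\ell^p$ is the part of $\bigcap_a\ker s_a\subset\ft_p$ of bracket length $\ell$, with differential $d_1=\sum(-1)^a\partial^a$. Let $\Theta\subset\bar L^2$ be the span of $w_{12}^e$ and $[w_{12}^e,w_{12}^e]$. We put $L=\bar L/\Theta$.
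\end{defn}

The elements of $\Theta$ are cocycles, as the proof of Proposition~\ref{prop:E2} shows. By Lemma~\ref{lem:lie}, $\bar L_\ell^p$ is the subspace of the free Lie algebra $\ff_p$ spanned by the brackets of length $\ell$ in which every index $i<p$ occurs. Therefore
\begin{equation}\label{eq:vanish}
\bar L^p_\ell=0\quad\text{unless}\quad2\le p\le\ell+1 .
\end{equation}

A point of $Y(S)$ is an embedding $u$ together with a path of immersions from $u$ to $\gamma|_{J_S}$. The path and $\wt\gamma$ determine a lift $\wt u\colon J_S\to\wt M$. By \eqref{eq:jets}, $Y(S)$ is equivalent to the homotopy fibre of $C_p(M)\to M^p$. Since $M$ is aspherical, the map
\begin{equation}\label{eq:ev}
Y(S)\to\wt C_p,\qquad u\mapsto(\wt u(t_1),\dots,\wt u(t_p)),
\end{equation}
is a weak equivalence.

\begin{prop}\label{prop:E2}
The diagram $\pi_*^\Q\Omega Y(S)$ is the pullback of $\ft_\bullet$. For $q\ge2$, the groups $E_2^{-p,q}(Y)$ and $E_2^{-p,q}(\Emb)$ vanish rationally unless $q=\ell(d-2)+1$. In that case they are $H^p$ of the truncations of $\bar L_\ell$ and $L_\ell$ to degrees $\le m$, and the first maps onto the second.
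\end{prop}

\begin{proof}
Let $S'$ be obtained from $S$ by adding one element. The restriction $Y(S)\to Y(S')$ induces a Lie algebra map, so it suffices to compute its composite with each $\lk_{i'j'}^g$. Suppose the marked points of $i'$ and $j'$ lie in different inner components $i$ and $j$ of $J_S$. Sliding them to $t_i$ and $t_j$ gives a homotopy to $\lk_{ij}^g$. In every other case the composite depends only on the end components and at most one inner component of $J_S$. It then factors through a space equivalent to $\wt C_0$ or $\wt C_1$, which is contractible. This gives the formula for $\partial^a$, and hence the claims about $Y$.

For $q\ge2$ we have $\pi_qSTM=\pi_qS^{d-1}$, and there are exact sequences
\[
0\to\pi_qY(S)\to\pi_q\Emb(S)\to(\pi_qS^{d-1})^p\to0 .
\]
The normalized complex of the last term is $\pi_qS^{d-1}$ in degree $p=1$. Its differential can be computed in a tubular neighbourhood $B^d$ of $\gamma$, where $C'_2(B^d)\simeq(S^{d-1})^3$. The inner coface turns a rotating vector into two rotating vectors and a rotating direction $\pm w_{12}^e$. The outer cofaces cancel the two vectors. So $\pi_*^\Q S^{d-1}$ is mapped isomorphically onto $\Theta$. Since $\bar L^1=0$, passing to $L$ only divides $H^2$ by $\Theta$.
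\end{proof}

\section{Construction of $\Phi_\Sigma$}\label{sec:families}

In this section $M$ is arbitrary, $\gamma$ is inessential and $k\ge2$. Homotopic arcs are isotopic because $d\ge4$. So we may assume that $\gamma$ is a standard semicircle inside a half-ball $Q\subset M$ whose flat face is $Q\cap\partial M$. Let $\wt Q$ be the lift of $Q$ that contains $\wt\gamma$.

\subsection{Free subsets of $\Gamma$}

\begin{defn}
A finite set $\Sigma\subset\Gamma$ is \emph{free} if $h\Sigma=\Sigma$ implies $h=e$.
\end{defn}

\begin{lem}\label{lem:free}
If $\Gamma$ is infinite and $n\ge1$, there are infinitely many free sets with $n+1$ elements, no two of which are left translates of each other.
\end{lem}

\begin{proof}
Only finitely many translates of a finite set contain $e$. So it suffices to find infinitely many free sets that contain $e$.

Let $n\ge2$. Fix a set $\Sigma_0\ni e$ with $n$ elements, and put $\Sigma=\Sigma_0\cup\{x\}$ with $x\notin\Sigma_0$. Suppose $h\ne e$ preserves $\Sigma$. It sends some element of $\Sigma_0$ into $\Sigma_0$, and it sends $x$ into $\Sigma_0$. Hence $x$ lies in the finite set $\Sigma_0\Sigma_0^{-1}\Sigma_0$.

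For $n=1$, the set $\{e,g\}$ is free when $g^2\ne e$. Suppose there are only finitely many such $g$. Given $a,b\in\Gamma$, choose $c$ so that $c$, $ac$, $bc$ and $abc$ all have trivial square. Conjugation by $c$ inverts $a$, $b$ and $ab$, so $ab=ba$. Then $\Gamma$ is an infinite finitely generated abelian group. It has an element of infinite order, a contradiction.
\end{proof}

\subsection{Defining $\Phi_\Sigma$}

The following is a version of the grasper construction of \cite{Kgrasp}. Let $\Sigma=\{g_0,\dots,g_n\}$ be an ordered subset of $\Gamma$, with $n\ge1$. Join a point of $\wt M$ by paths to interior points of $g_0\wt\gamma,\dots,g_n\wt\gamma$. In general position these paths project to an embedded star that meets $\gamma$ only at its $n+1$ tips. A regular neighbourhood of the star is a ball $D\cong I\times B^{d-1}$ with
\[
D\cap\gamma=I\times\{y_0,\dots,y_n\}.
\]
It has a lift $\wt D$ in which the strand $I\times\{y_i\}$ lies on $g_i\wt\gamma$.

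Put $U=\operatorname{int}B^{d-1}\setminus\{y_1,\dots,y_n\}$. Small spheres $x_i$ around the $y_i$ give an equivalence $\bigvee_nS^{d-2}\simeq U$. We orient them in the next subsection. Let $\Omega U$ be the space of smooth loops at $y_0$ that are constant near their ends. Replacing the strand $I\times\{y_0\}$ by the graph of a loop gives a based map $\beta_\Sigma\colon\Omega U\to\EmbIM$.

\begin{defn}
The homomorphism $\Phi_\Sigma\colon\pi_{k+1}S^{n(d-3)+1}\to\pi_k\EmbIM$ sends $\alpha$ to the image under $\beta_\Sigma$ of $P_n\circ\alpha\in\pi_{k+1}U=\pi_k\Omega U$.
\end{defn}

\subsection{Detecting $\Phi_\Sigma$}

The lifts of an embedded arc to $\wt M$ are disjoint, so finitely many of them form a link. We extract from it an analogue of a Milnor invariant, in the spirit of \cite{Koschorke}. Lifting to covers is also used in \cite{BG}.

Let $\mathcal L_\Sigma$ be the space of $n$-tuples of disjoint neat arcs in $\wt M$ that agree near their ends with $g_1\wt\gamma,\dots,g_n\wt\gamma$. Let $\mathcal L^+_\Sigma$ be the space of pairs $(b,c)$, where $b\in\mathcal L_\Sigma$ and $c$ is a continuous path in $\wt M\setminus b$ with the same endpoints as $g_0\wt\gamma$. For $u$ in the component of $\gamma$, let $\wt u$ be the lift with the same endpoints as $\wt\gamma$, and put
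\[
\lambda_\Sigma(u)=\big((g_1\wt u,\dots,g_n\wt u),\,g_0\wt u\big)\in\mathcal L^+_\Sigma .
\]

By isotopy extension, $\mathcal L_\Sigma^+\to\mathcal L_\Sigma$ is a fibration. Its fibre is equivalent to $\Omega X_\Sigma$, where $X_\Sigma=\wt M\setminus\bigcup_{i\ge1}g_i\wt\gamma$. It has a section, given by a fixed path $c_0$ in the flat face of $g_0\wt Q$. Indeed, the arcs of $b$ meet $\partial\wt M$ only at their endpoints, which lie in other lifts of $Q$. The path $c_0$ is homotopic to $g_0\wt\gamma$ in $X_\Sigma$. So the long exact sequence splits, and since $k\ge2$ there is a homomorphism
\[
r\colon\pi_k\mathcal L_\Sigma^+\to\pi_{k+1}X_\Sigma
\]
that is the identity on the homotopy group of the fibre.

The frontier of $Q$ in $M$ is a disc, so there is a homotopy equivalence $Q\setminus\gamma\to S^{d-2}$ that is constant on the frontier. Using it on $g_1\wt Q,\dots,g_n\wt Q$ and collapsing the rest gives a map $\rho\colon X_\Sigma\to\bigvee_nS^{d-2}$. In $\wt D$, the sphere $x_i$ is a meridian of $g_i\wt\gamma$. We orient it so that $\rho\circ x_i$ is homotopic to the inclusion of the $i$th summand.

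\begin{defn}
The homomorphism $\mu_\Sigma\colon\pi_k\EmbIM\to\pi_{k+1}S^{n(d-3)+1}$ is $\rho_*\circ r\circ(\lambda_\Sigma)_*$ followed by the projection to the summand of $P_n$ in Hilton's theorem.
\end{defn}

\begin{prop}\label{prop:detect}
If $\Sigma'$ contains no left translate of $\Sigma$, then $\mu_{\Sigma'}\Phi_\Sigma=0$. If $\Sigma$ is free, then $\mu_\Sigma\Phi_\Sigma=\pm\mathrm{id}$.
\end{prop}

\begin{proof}
The preimage of $D$ is the disjoint union of the balls $h\wt D$, and strand $i$ of $h\wt D$ lies on $hg_i\wt\gamma$. So the arcs of $\lambda_{\Sigma'}\beta_\Sigma$ move only in the balls $h\wt D$ with $h$ in the finite set $\Sigma'g_0^{-1}$. For such $h$ put
\[
U_h=\operatorname{int}B^{d-1}\setminus\{y_i\mid i\ge1,\ hg_i\in\Sigma'\}.
\]
Moving strand $0$ independently in these balls gives a based map $\prod_h\Omega U_h\to\mathcal L^+_{\Sigma'}$. The map $\lambda_{\Sigma'}\beta_\Sigma$ is its composite with the diagonal inclusion of $\Omega U$. On $\pi_k$ it is therefore a sum of one term for each $h$.

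If $h\Sigma\not\subset\Sigma'$, then $U\to U_h$ kills some $x_i$. It thus kills $P_n$, and the term for $h$ vanishes on $P_n\circ\alpha$. This proves the first claim.

If $\Sigma'=\Sigma$ is free, only the term $h=e$ remains. In it only the path $c$ moves, so it lies in the fibre $\Omega X_\Sigma$. There it is the image of $P_n\circ\alpha$ under $U\subset\wt D\cap X_\Sigma$, up to a sign given by the direction of strand $0$. Applying $\rho_*$ gives $\pm P_n\circ\alpha$.
\end{proof}

\subsection{The summands of $\pi_k\EmbIM$}

\begin{proof}[Proof of Theorem~\ref{thm:summand}]
Order the integers so that $n_1\le\dots\le n_t$. By Lemma~\ref{lem:free}, choose free sets $\Sigma_j$ with $n_j+1$ elements, no two of them translates. By Proposition~\ref{prop:detect}, the matrix $(\mu_{\Sigma_i}\Phi_{\Sigma_j})$ vanishes for $i<j$ and has $\pm\mathrm{id}$ on the diagonal. It is therefore invertible, so $\sum_j\Phi_{\Sigma_j}$ is split injective.
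\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
If $\Gamma$ is finite, each $C'_p(M)$ has the homotopy type of a finite complex with finite fundamental group. Its homotopy groups are finitely generated by Serre's theorem. The spectral sequence of Section~\ref{sec:calculus} then has finitely many terms in total degree $k$, all finitely generated. This proves (1).

For (2), take every $n_j$ equal to $k/(d-3)$. Then $\Z^t$ is a summand for every $t$.

For (3), choose a prime $p>d$ with $p\equiv1\pmod{d-3}$. By Toda \cite{Toda}, the $p$-primary stable classes $\beta_1^a$ and $\alpha_1\beta_1^a$ are nonzero for $1\le a\le p-1$. Their stems are $a(2p^2-2p-2)$ and $a(2p^2-2p-2)+2p-3$. Modulo $d-3$ these are $-2a$ and $-2a-1$, so they cover all residues. Hence every large $k$ can be written as $n(d-3)+j$, where $j$ is one of these stems and $n$ is so large that $\pi_{k+1}S^{n(d-3)+1}$ is stable. This nonzero group occurs as a summand with arbitrarily large multiplicity.
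\end{proof}

\begin{rem}
Some hypothesis on $\gamma$ is needed. Let $M$ be $X=S^1\times B^{d-1}$ with an open ball removed, and let $\gamma$ join the two boundary components. The space of arcs in $X$ with one fixed end and one free end is contractible, and it fibres over $STX$. This gives $\EmbIM\simeq\Omega STX$, as in the light bulb trick of \cite{KT}. These homotopy groups are finitely generated.
\end{rem}

\section{The Spectral Sequence Collapses for $N\times B^2$}\label{sec:collapse}

In this section chains and homology have complex coefficients. We split the chains of $\Omega Y(S)$, naturally in $S$, into pieces that each have homology in a single degree. This is an elementary instance of the principle that purity implies formality \cite{CH}.

\subsection{Arrangements over a base}

\begin{defn}
An \emph{arrangement} $X=(B,V,Z)$ consists of a space $B$, a finite set $V$ with base point $+$, and closed sets $Z_{uv}=Z_{vu}\subset B$ for $u,v\in V$, with $Z_{uu}=\emptyset$. Its \emph{complement} is
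\[
|X|=\{(b,z)\in B\times\C^V\mid z_+=0,\text{ and }z_u\ne z_v\text{ whenever }b\in Z_{uv}\}.
\]
A morphism $X\to X'$ consists of a continuous map $f\colon B\to B'$ and a based map $\phi\colon V'\to V$ such that $f^{-1}(Z'_{uv})\subset Z_{\phi(u)\phi(v)}$. It induces the map $|X|\to|X'|$ given by $(b,z)\mapsto(f(b),z\circ\phi)$.
\end{defn}

The product $X\times X'$ has base $B\times B'$ and index set $V\vee V'$. Its closed sets are $Z_{uv}\times B'$ and $B\times Z'_{uv}$, and they are empty for mixed pairs. We have $|X\times X'|=|X|\times|X'|$. A \emph{base point} of $X$ is a morphism from the terminal arrangement, that is, a point $(b_0,0)$ with $b_0$ in no $Z_{uv}$.

\begin{prop}\label{prop:split}
There are functors $K_\ell$, for $\ell\ge0$, from arrangements to chain complexes in degrees $\ge\ell$, and a natural zigzag of quasi-isomorphisms
\[
C_*|X|\simeq\bigoplus_{\ell}K_\ell(X).
\]
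They have the following properties.
\begin{enumerate}
\item[(a)] $K_0(X)=C_*B$.
\item[(b)] If $Z_{uv}$ is nonempty for at most one pair $\{u,v\}$, then $K_\ell(X)=0$ for $\ell\ge2$.
\item[(c)] $H_*K_\ell(X\times X')\cong\bigoplus_{i+j=\ell}H_*K_i(X)\otimes H_*K_j(X')$.
\end{enumerate}
\end{prop}

\begin{proof}
For a simple graph $G$ on $V$ put
\[
F(G)=\{z\in\C^V\mid z_+=0,\text{ and }z_u\ne z_v\text{ for all edges }uv\}.
\]
Let $A^*(G)$ be the complex algebra of forms on $F(G)$ generated by $1$ and the $d\log(z_u-z_v)$ for the edges $uv$. These forms are closed. By Brieskorn's theorem on complements of complex hyperplanes \cite[Lemme 5]{Brieskorn}, the map $A^*(G)\to H^*F(G)$ is an isomorphism. So integration is a quasi-isomorphism
\begin{equation}\label{eq:int}
C_*^{\mathrm{smooth}}F(G)\longrightarrow A^*(G)^\vee
\end{equation}
to a complex with zero differential. A based map $\phi\colon V'\to V$ that takes edges of $G'$ to edges of $G$ gives a map $F(G)\to F(G')$, which pulls generators back to generators. Thus \eqref{eq:int} is strictly natural for such maps.

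For a singular simplex $\sigma$ of $B$, let $G_\sigma$ be the graph whose edges are the pairs $uv$ such that $\sigma$ meets $Z_{uv}$. A face of $\sigma$ has a smaller graph, and so a larger space $F$. We get a bisimplicial set
\[
\mathcal P_{i,j}(X)=\coprod_{\sigma\in\Sing_iB}\Sing_jF(G_\sigma).
\]
It is functorial in $X$, because a morphism $(f,\phi)$ takes edges of $G_{f\sigma}$ to edges of $G_\sigma$.

The sets $\big(B\setminus\bigcup_{uv\notin G}Z_{uv}\big)\times F(G)$ form an open cover of $|X|$. A simplex $(\sigma,\tau)$ lies in one of them if and only if $\tau$ lies in $F(G_\sigma)$. So the diagonal of $\mathcal P$ is exactly the set of simplices that are small for this cover, and its chains include quasi-isomorphically into $C_*|X|$. By the Eilenberg--Zilber theorem, $C_*|X|$ is naturally quasi-isomorphic to the total complex of $\bigoplus_\sigma C_*F(G_\sigma)$.

Now pass to smooth chains on each $F(G_\sigma)$ and apply \eqref{eq:int}. The result is the total complex of $\bigoplus_\sigma A^*(G_\sigma)^\vee$, in which one of the two differentials is zero. It is the direct sum of the complexes $K_\ell(X)$, where $K_\ell(X)$ is the chain complex of the simplicial vector space
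\[
[i]\mapsto\bigoplus_{\sigma\in\Sing_iB}A^\ell(G_\sigma)^\vee,
\]
shifted up by $\ell$.

Properties (a) and (b) are immediate. For (c), note that $A^*(G_{(\sigma,\sigma')})=A^*(G_\sigma)\otimes A^*(G_{\sigma'})$. So the graded simplicial vector space for $X\times X'$ is the degreewise tensor product of those for $X$ and $X'$. The Eilenberg--Zilber and K\"unneth theorems give (c).
\end{proof}

\subsection{Loop spaces}

For a based arrangement $X$, the powers $X^q$ form a cosimplicial arrangement. Its cofaces are diagonals and insertions of the base point, and its codegeneracies are projections. The totalization of $|X|^\bullet$ is $\Omega|X|$. We write $\mathrm{Tot}$ for the product total complex of the normalization of a cosimplicial chain complex. It preserves products and levelwise quasi-isomorphisms.

If $|X|$ is simply connected, the natural map $C_*\Omega|X|\to\mathrm{Tot}\,C_*(|X|^\bullet)$ is a quasi-isomorphism. This is the Eilenberg--Moore theorem \cite{EM,Dwyer}, which needs no finite type hypothesis in homology. The direct sum in Proposition~\ref{prop:split} is finite in each degree, so it is also a product. We obtain a natural zigzag
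\begin{equation}\label{eq:loop}
C_*\Omega|X|\simeq\prod_\ell K^\Omega_\ell(X),\qquad K_\ell^\Omega(X)=\mathrm{Tot}\,K_\ell(X^\bullet).
\end{equation}

Now let $M=N\times B^2$ be as in Theorem~\ref{thm:collapse}(i), and identify the interior of $B^2$ with $\C$. Then $\wt C_p$ is the complement of the arrangement $O_p$ given by
\[
B=(\operatorname{int}\wt N)^p,\quad V=\{+,1,\dots,p\},\quad Z_{ij}=\{x\mid x_i\in\Gamma x_j\}\ \ (i\neq j),\quad Z_{i+}=\emptyset .
\]

\begin{lem}\label{lem:pure}
For any base point, the homology of $K^\Omega_\ell(O_p)$ is concentrated in degree $\ell(d-2)$.
\end{lem}

\begin{proof}
We first reduce to a wedge of spheres. Take a finite set of triples $\alpha=(i,j,g)$ with $i<j$. The submanifolds $\{x_i=gx_j\}$ of $B$ form a locally finite family of codimension $d-2\ge2$. For each $\alpha$, choose a small $(d-2)$-disc that meets the submanifold for $\alpha$ only at its centre, transversely, and misses all the others. Join its boundary to the base point by a path that misses all the submanifolds.

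Form the abstract wedge of these discs with their paths, and pull back the sets $Z_{ij}$ to it. This gives a based arrangement $W$ with contractible base, and a morphism $W\to O_p$. Let $W_\alpha$ be the part over a single disc and its path. Then $|W_\alpha|\simeq S^{d-1}$, and this sphere represents $\pm w_{ij}^g$. The spaces $|W_\alpha|$ are glued along the contractible fibre over the base point, so $|W|\simeq\bigvee_\alpha S^{d-1}$.

By Lemma~\ref{lem:lie} and Milnor--Moore, the $w_{ij}^g$ generate the algebra $H_*\Omega\wt C_p$. So every class in it comes from $H_*\Omega|W|$ for some $W$. Since \eqref{eq:loop} is natural, every class in $H_*K_\ell^\Omega(O_p)$ comes from some $H_*K_\ell^\Omega(W)$. It suffices to prove the lemma for $W$.

By (a), $H_*K_0(W)=H_0|W|$. By (a) and (b), $H_{d-1}|W_\alpha|$ lies in the summand $\ell=1$. These groups span $H_{d-1}|W|$. Hence $H_*K_\ell(W)$ is concentrated in degree $\ell(d-1)$ for every $\ell$. By (c) the same holds for each power $W^q$, so
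\[
H_*K_\ell(W^\bullet)=H_{\ell(d-1)}(|W|^\bullet).
\]
The normalization of $H_*(|W|^\bullet)$ in cosimplicial degree $q$ is $(H_{d-1}|W|)^{\otimes q}$, which lies in degree $q(d-1)$. So the normalization of $K_\ell(W^\bullet)$ is acyclic in every cosimplicial degree except $q=\ell$, where its homology lies in degree $\ell(d-1)$. The total degree is $\ell(d-1)-\ell$.
\end{proof}

\subsection{Horizontal arcs}

The boundary of $N\times B^2$ is connected, and its fundamental group maps onto $\Gamma$. So any two neat arcs are homotopic as maps of pairs. Since $d\ge4$, they are related by an ambient isotopy that may move the boundary. We may therefore assume that $\gamma$ lies in $N\times\{0\}$.

We define a based arrangement $X(S)$. Let $\Imm_N(S)$ be the analogue of $\Imm(S)$ for immersions into $N$.
\begin{itemize}
\item The base consists of pairs $(a,\omega)$, where $a\in\Imm_N(S)$ is an embedding on each component, and $\omega$ is a path in $\Imm_N(S)$ from $a$ to $\gamma|_{J_S}$.
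\item The index set consists of the inner components of $J_S$ and a point $+$, which stands for the union of the two end components.
\item For $u\ne v$, the set $Z_{uv}$ is given by the closed condition $a(u)\cap a(v)\ne\emptyset$.
\item The base point is $\gamma|_{J_S}$ with the constant path.
\end{itemize}
For $S\subset S'$, let $f$ be restriction, and let $\phi$ be induced by the inclusion $J_{S'}\subset J_S$. If $u\neq v$ and $\phi(u)=\phi(v)$, then $a(u)$ and $a(v)$ are disjoint, because $a$ is injective on $\phi(u)$. Hence $(f,\phi)$ is a morphism, and $X(S)$ is a strict functor of $S$.

A point $(a,\omega,z)$ of $|X(S)|$ gives an embedding $(a,z)\colon J_S\to N\times\C$ whose second coordinate is constant on each component. We call such an embedding \emph{horizontal}. It comes with the path of immersions $(\omega_t,(1-t)z)$. This defines a natural based map $|X(S)|\to Y(S)$.

\begin{prop}\label{prop:formal}
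The diagram $S\mapsto C_*\Omega Y(S)$ is connected by natural quasi-isomorphisms to a diagram of complexes with zero differential.
\end{prop}

\begin{proof}
The space $|X(S)|$ is the homotopy fibre of the map from horizontal embeddings to $\Imm_N(S)$. Shrinking the inner components preserves horizontality. So, as in \eqref{eq:jets}, this map is equivalent to
\[
C_p(M)\times_{N^p}(STN)^p\to(STN)^p,
\]
which has the same homotopy fibre as $C_p(M)\to N^p$. Thus the composite of $|X(S)|\to Y(S)$ with \eqref{eq:ev} is a weak equivalence, and so is $|X(S)|\to Y(S)$.

This composite is induced by the morphism $X(S)\to O_p$ that records the lifted marked points. By \eqref{eq:loop}, each map $K_\ell^\Omega(X(S))\to K_\ell^\Omega(O_p)$ is a quasi-isomorphism. By Lemma~\ref{lem:pure}, $K=K_\ell^\Omega(X(S))$ has homology only in degree $j=\ell(d-2)$. The maps $K\leftarrow\tau_{\ge j}K\to H_jK$ are then quasi-isomorphisms, natural in $S$. Take the product over $\ell$ and use \eqref{eq:loop} again.
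\end{proof}

\subsection{The differentials}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
Take $m=k+2$ and tensor all spectral sequences with $\Q$. We first treat the diagram $Y$.

Suppose that some $d_r$ with $r\ge2$ is nonzero, from column $p$ and length $\ell$ to column $p+r$ and length $\ell'$. By Proposition~\ref{prop:E2} we have $r-1=(\ell'-\ell)(d-2)$, so $r\ge d-1$. By \eqref{eq:vanish}, $p\ge2$ and $\ell'\ge p+r-1\ge d$. The target has total degree
\[
\ell'(d-2)+1-(p+r)\ \ge\ \ell'(d-3)\ \ge\ d(d-3)\ \ge\ 4 .
\]
In case (ii), it follows that no differential leaves total degree $k$ or $k+1$.

In case (i), choose such a differential with $r$ minimal. Looping $Y$ shifts its spectral sequence by one in $q$, and our differential stays in positive total degree. Consider the natural based map
\[
\Sing\Omega Y(S)\to\C[\Sing\Omega Y(S)],\qquad x\mapsto[x]-[*].
\]
The spectral sequence of the target is the hyper-derived limit spectral sequence of the diagram $C_*\Omega Y(S)$. It has no nonzero differentials from $E_2$ on, by Proposition~\ref{prop:formal}.

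On rational homotopy groups this map is the inclusion $\ft_p\to U(\ft_p)\otimes\C$, by Milnor--Moore. The Poincar\'e--Birkhoff--Witt isomorphism and a $\Q$-linear retraction $\C\to\Q$ give a left inverse that is natural for Lie algebra maps. So the map on $E_2$ is injective. By minimality of $r$, the source and target of our differential are still $E_2$-terms. They inject into a spectral sequence in which $d_r=0$, a contradiction.

In both cases, every class in $E_2(Y)$ of total degree $k$ or $k+1$ is a permanent cycle. By Proposition~\ref{prop:E2}, $E_2(Y)\to E_2(\Emb)$ is onto in these degrees, so the same holds for $E_2(\Emb)$. Hence $E_2(\Emb)=E_\infty(\Emb)$ in total degree $k$. The terms of this degree have $\ell(d-3)\le k$, so $p\le k+1<m$, and the truncation does not affect them. They are the groups $H^p(L_\ell)$ in the statement.
\end{proof}

\section{$\pi_3\EmbIS$ via Generators and Relations}\label{sec:pi3}

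\subsection{The quotient by the face maps}

Let $M$ be oriented and aspherical, and let $n\ge2$. The group $\pi^\Q_{n(d-2)+1}C_{n+1}\lr M$ is the part of $\ft_{n+1}$ of length $n$. Let $R$ be the span in it of the images of $\partial^0,\dots,\partial^{n+1}$. For $M=S^1\times B^3$ and $n=3$, these are the five face maps of \cite[Section 5.3]{SS}, where $w_{ij}^a$ is written $t_i^a\cdot w_{ij}$.

\begin{prop}\label{prop:top}
We have $\pi^\Q_{n(d-2)+1}C_{n+1}\lr M/R\cong H^{n+1}(L_n)$. If $\Gamma$ is infinite, this vector space is infinite dimensional.
\end{prop}

\begin{proof}
For a cosimplicial vector space $A^\bullet$, the normalized complex projects isomorphically onto $A^p/\sum_{a\ge1}\im\partial^a$, with differential $\partial^0$. So the quotient by all cofaces is the cokernel of $d_1\colon\bar L_n^n\to\bar L_n^{n+1}$. This is $H^{n+1}(L_n)$ by \eqref{eq:vanish}.

The symmetric group $\mathfrak S_{n+1}$ acts on $\ft_{n+1}$ by permuting indices. Put $\Alt=\sum\operatorname{sgn}(\sigma)\,\sigma$. For $1\le a\le n$, the image of $\partial^a$ is fixed by the transposition $(a,a+1)$, so $\Alt\circ\partial^a=0$. Also, $\partial^0$ is $\partial^{n+1}$ followed by an $(n+1)$-cycle, which has sign $(-1)^n$. Hence $\Alt\circ d_1=0$, and it suffices to show that $\Alt$ has infinite rank on $\bar L^{n+1}_n$.

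For $\mathbf g\in\Gamma^{n+1}$, let $\mathrm{Lie}_{\mathbf g}$ be the span of the brackets that use each of the letters $w_{i,n+1}^{g_i^{-1}g_{n+1}}$, $1\le i\le n$, exactly once. Since $\ff_{n+1}$ is free, $\mathrm{Lie}_{\mathbf g}$ has dimension $(n-1)!$, and
\[
\bar L_n^{n+1}=\bigoplus_{\mathbf g\in\Gamma\backslash\Gamma^{n+1}}\mathrm{Lie}_{\mathbf g}.
\]
The summand $\mathrm{Lie}_{\mathbf g}$ is the image, under $w_{ij}\mapsto w_{ij}^{g_i^{-1}g_j}$, of the space $\bar L_n^{n+1}$ for the trivial group. That space is stable under $\mathfrak S_{n+1}$. So $\mathfrak S_{n+1}$ permutes the summands by permuting the entries of $\mathbf g$.

If the entries of $\mathbf g$ are distinct and form a free set, the class of $\mathbf g$ has trivial stabilizer. Then $\Alt$ is injective on $\mathrm{Lie}_{\mathbf g}$. Sets that are not translates give different orbits, so Lemma~\ref{lem:free} finishes the proof.
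\end{proof}

The first assertion confirms the identification suggested in \cite[Section 7.1]{SS}. For the trivial group, $\Alt$ is the projection to the top piece of Turchin's Hodge decomposition \cite{Turchin}, up to a scalar.

\subsection{The hexagon relation}

Now let $M=S^1\times B^3$, and write $\Gamma=\Z$ additively. Put
\[
u(a,b)=[w_{12}^a,w_{12}^b]=-u(b,a),\qquad y(a,b)=[w_{13}^a,w_{23}^b].
\]
The $u(a,b)$ with $a>b$ form a basis of $L^2_2$, and the $y(a,b)$ form a basis of $L_2^3$. By \eqref{eq:rel} we have $[w_{12}^a,w_{13}^b]=y(b,b-a)$. Expanding the four cofaces gives
\begin{equation}\label{eq:hex}
d_1u(a,b)=y(b,a)-y(a,b)+y(b,b-a)-y(a,a-b).
\end{equation}
This is the hexagon relation of Budney and Gabai \cite{BG}, who use its dihedral symmetry to study the cokernel. The same formula appears in \cite[Section 5.4]{SS}. We need the kernel.

\begin{prop}\label{prop:kernel}
$H^2(L_2)$ has a basis consisting of the elements
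\begin{equation}\label{eq:z}
u(a,b)+u(b,b-a)+u(b-a,-a)+u(-a,-b)+u(-b,a-b)+u(a-b,a)
\end{equation}
for the integers $a,b$ with $b<a<2b$.
\end{prop}

\begin{proof}
The reflections $\sigma(a,b)=(b,a)$ and $\tau(a,b)=(a,a-b)$ generate a dihedral group of order $12$, and $\tau\sigma(a,b)=(b,b-a)$ has order $6$. This group permutes the basis $y(v)$, $v\in\Z^2$, of $L_2^3$. The map $u(v)\mapsto(\sigma-1)y(v)$ identifies $L^2_2$ with the $(-1)$-eigenspace of $\sigma$. Under this identification, \eqref{eq:hex} says that $d_1=1+\tau$.

So $H^2(L_2)=\ker d_1$ consists of the vectors on which the group acts by the determinant. An orbit in $\Z^2$ contributes one such vector if its points lie on no mirror, and none otherwise. The orbits of the first kind correspond to the lattice points in the open chamber $b<a<2b$. The vector for $v$ is $\sum_{j=0}^5u((\tau\sigma)^jv)$, which is \eqref{eq:z}.
\end{proof}

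\begin{proof}[Proof of Theorem~\ref{thm:pi3}]
For $d=4$, the solutions of $2\ell+1-p=3$ with $2\le p\le\ell+1$ are $(\ell,p)=(2,2)$ and $(3,4)$. Theorem~\ref{thm:collapse} and the filtration by columns give an exact sequence
\[
0\to H^4(L_3)\to\pi_3^\Q\EmbIS\to H^2(L_2)\to0 .
\]
For $m=3$, the only term of total degree $3$ is $H^2(L_2)$. No higher differential enters or leaves it, because the nonzero columns are $p=2,3$. Restriction of cubes thus identifies the last map with the map to $\pi_3^\Q T_3\EmbIS$. Now apply Propositions~\ref{prop:top} and~\ref{prop:kernel}.
\end{proof}

\begin{rem}\label{rem:error}
Our answer differs from that of \cite[Sections 5.3 and 5.4]{SS} for two reasons. First, special cases of the relations are used there to derive equations such as $t_3=1$, which are then imposed on all monomials. This treats $R$ as a module over $\Q[t_1^{\pm1},\dots,t_4^{\pm1}]$, whereas it is only a linear span. For instance, the image of the face $p_1=p_2$ is stable under $t_1t_2$ but not under $t_1$. Second, the map \eqref{eq:hex} is asserted there to be injective. It sends the nonzero element
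\[
u(3,2)+u(2,-1)+u(-1,-3)+u(-3,-2)+u(-2,1)+u(1,3)
\]
to zero.
\end{rem}

\subsection{Comparison with $B^d$}

\begin{prop}
For $d\ge4$ and $k\ge2$ there is a vector space $\Pi_k$ such that
\[
\pi_k^\Q\Emb_\partial(I,S^1\times B^{d-1})\cong\pi_k^\Q\Emb_\partial(I,B^d)\oplus\bigoplus_{c\ge1}\Pi_k .
\]
So in each degree the left side is infinite dimensional or agrees with the group for $B^d$.
\end{prop}

\begin{proof}
Define the \emph{content} of a bracket in the $w_{ij}^a$ to be the greatest common divisor $c\ge0$ of its labels. The relations \eqref{eq:rel} are homogeneous for content, since $\gcd(g,g+h)=\gcd(g,h)$. Cofaces and codegeneracies preserve content. Hence $L=\bigoplus_{c\ge0}L^{(c)}$, and $L^{(0)}$ is the complex for the trivial group. For $c\ge1$, multiplying labels by $c$ is a chain map $L^{(1)}\to L^{(c)}$. It is bijective because each $\ff_p$ is free. Apply Theorem~\ref{thm:collapse}(i) with $N=S^1\times B^{d-3}$ and with $N=B^{d-2}$, and let $\Pi_k$ be the cohomology of $L^{(1)}$ in total degree $k$.
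\end{proof}

\section{Future Goals}

\subsection{The families $G(p,q,r)$}

We have not decided the conjecture of \cite{SS} that the families $G(p,q,r)$ constructed there are nontrivial. They are shown in \cite[Theorem 1.0.3]{SS} to vanish in $T_3$, so rationally they lie in the left-hand term of Theorem~\ref{thm:pi3}. In particular they cannot span $\pi_3^\Q\EmbIS$. Since the invariants $\mu_\Sigma$ are defined directly from lifted arcs, they offer a way to test the conjecture.

\subsection{Other aspherical manifolds}

Our proof of collapse uses the factor $B^2$, and it uses $\partial N$ to keep the ends of the arc horizontal. We do not know whether the spectral sequence collapses for every aspherical $M$. In dimension four, the first differential that we have not excluded is $d_3\colon E_3^{-2,7}\to E_3^{-5,9}$.

\end{document}
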